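\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ev}{\mathrm{ev}}

\title{A commutative codensity monad of probability measures on all sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expectation monad sends a set to the finitely additive probability measures on its power set, and is the codensity monad of finite probability. Under the axiom of choice it is not commutative, and its countably additive part is commutative only if every such measure is discrete. We prove that if ZF is consistent, then it is consistent with ZF and dependent choice that the expectation monad is commutative and agrees with the Giry monad on standard Borel spaces. In our model, Fubini's theorem holds for every bounded function and every pair of finitely additive probability measures on the power sets of arbitrary sets. The category of sets is then itself a model of higher-order probability with continuous distributions. The proof classifies all measures in the model: each is the law of a function of a well-ordered sequence of coin tosses. We also show that all probability polymeasures on power sets extend to measures, and that disintegrations exist over standard Borel spaces. Finally, we show that in no such model can the monad be exactly pointwise monoidal.
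\end{abstract}

\tableofcontents

\section{Introduction}

A monad for probability should contain continuous distributions, and it should be commutative, so that its Kleisli category is a Markov category~\cite{fritz}. To interpret higher-order programs, one also wants the base category to be cartesian closed~\cite{hksy}. Codensity supplies a canonical candidate on any complete category with a model of finite probability~\cite{avery,vanbelle}, but does not guarantee that it is commutative. Shirazi~\cite{shirazi} gave sufficient conditions, which hold for compact Hausdorff spaces and for standard Borel spaces. Neither category is cartesian closed.

On $\Set$ itself, the outcome depends on set theory. The codensity monad of finite probability is the \emph{expectation monad} $\E$ of finitely additive probability measures on power sets~\cite{jacobs}. Its countably additive part $\E_c$ is discussed in \cite[Section 2.4]{shirazi}. Under the axiom of choice, $\E_c$ is commutative only when it collapses to the monad $\mathcal{D}_c$ of discrete distributions. This paper shows that the conflict between commutativity and continuous probability can be removed by weakening choice to dependent choice (DC). Assuming only the consistency of ZF, we construct a model $N$ of $\mathrm{ZF}+\mathrm{DC}$ with the following properties.
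\begin{enumerate}
\item \emph{Every measure can be sampled.} Each finitely additive probability measure on the power set of any set is countably additive, and is a pushforward of a coin-tossing measure defined on all subsets of $2^\lambda$, for some cardinal $\lambda$. This is Theorem~\ref{thm:sampling}, which is the main step of the paper.
\item \emph{The monad $\E$ is commutative.} We show in Theorem~\ref{thm:comm} that
\[
\int_X\int_Y h(x,y)\dd q(y)\dd p(x)=\int_Y\int_X h(x,y)\dd p(x)\dd q(y)
\]
for all sets $X,Y$, all $p\in\E X$ and $q\in\E Y$, and all bounded $h\colon X\times Y\to\mathbb{R}$.
\item \emph{The monad $\E$ extends the Giry monad.} Each probability measure on a standard Borel space has exactly one extension to the power set, and these extensions form an invertible Kleisli law. This is Corollary~\ref{cor:giry}.
\end{enumerate}
These are collected in Theorem~\ref{thm:main}. The result is necessarily a consistency theorem, since (2) contradicts the axiom of choice.

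\subsection{Background on monads of integration operators}

Elements of $\E X$ can be identified with the additive, unit-preserving maps $[0,1]^X\to[0,1]$. Thus $\E$ is a probabilistic version of the double dualisation monads in Kock's theory of distributions~\cite{kock}, which need not be commutative. In higher-order semantics, the usual remedy is to keep only those operators that come from a sampler, or from suitable limits of samplers. This is how the monads on quasi-Borel spaces and quasi-Borel predomains are defined~\cite{hksy,vks}. Property (1) says that in $N$ nothing has to be discarded, so it is a Riesz representation theorem for arbitrary sets. The resulting Markov category also satisfies the positivity axiom (Corollary~\ref{cor:markov}), which fails for quasi-Borel spaces~\cite{sabok,dilations}.

\subsection{Measures on power sets without choice}

There are three classical models close to ours. Solovay showed with random reals that $\mathrm{ZF}+\mathrm{DC}$ allows a translation-invariant extension of Lebesgue measure to all sets of reals; a proof is given by Sacks~\cite{sacks}. From an inaccessible cardinal, Solovay also obtained a model where every set of reals is Lebesgue measurable and has the Baire property~\cite{solovay}. We will see in Example~\ref{ex:solovay} that neither $\E$ nor $\E_c$ is commutative there. In the opposite direction, Pincus and Solovay~\cite{ps} gave a model of $\mathrm{ZF}+\mathrm{DC}$ in which all finitely additive measures on power sets are discrete. There $\E$ is commutative, but has no continuous distributions.

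The use of random reals to obtain Fubini theorems for non-measurable functions on the unit square is due to Friedman~\cite{friedman}. Van Lambalgen~\cite{vl} studied axioms for randomness that contradict choice, and Simpson~\cite{simpson1,simpson2} has advocated foundations for probability that retain DC and dispense with measurability conditions. Our construction of the coin-tossing measures in Section~\ref{sec:coin} is a version of Solovay's, and Lemma~\ref{lem:omega} adapts the symmetry arguments of \cite{feferman,ps}. The new point is control over \emph{every} measure on \emph{every} set in the presence of continuous distributions. This includes the measures on quotients such as $\mathbb{R}/\mathbb{Q}$, which are responsible for the failure in Example~\ref{ex:solovay}.

\subsection{Commutativity from sampling}

We add $\kappa$ Cohen reals and then $\kappa$ random reals to the constructible universe, where $\kappa$ is a limit cardinal of uncountable cofinality. Roughly, $N$ consists of the sets that hereditarily depend on fewer than $\kappa$ of these reals. The Cohen reals ensure that every measure in $N$ is additive over well-ordered unions. A measure therefore concentrates on points depending on at most $\lambda$ coordinates, for some $\lambda<\kappa$. Since $\lambda^+<\kappa$, we can compare these points with a block of $\lambda^+$ random coordinates without leaving $N$. Almost all points use only a fixed part of the block, of size at most $\lambda$. By symmetry, almost every point can then be computed from that part together with coin tosses independent of any prescribed parameter, and this produces a sampler.

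This argument is modelled on local character in stability theory, where probability algebras are a basic example~\cite{by}. No model theory is needed to read it.

\subsection{Notation}

We write $\Pow X$ for the power set of $X$, $f_*p$ for a pushforward, and $x\rs S$ for a restriction. The sections of $A\subseteq X\times Y$ are $A_x\subseteq Y$ and $A^y\subseteq X$. The Giry monad~\cite{giry} is $\G$, and $\mathbf{BorelMeas}$ is the category of standard Borel spaces. $\mathbf{FinStoch}$ is the category of finite sets and stochastic maps. A \emph{Baire set} in $2^I$ is a member of the product $\sigma$-algebra, and a \emph{Baire map} $2^J\to2^I$ is a map measurable for these $\sigma$-algebras. The fair coin-tossing measure on the Baire sets of $2^I$ is $\ell_I$, and its measure algebra is $\mathfrak{B}_I$. Our reference for forcing and ordinal definability is \cite{jech}. The facts we use about random forcing and measure algebras are stated in Appendix~\ref{app}.

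\section{The expectation monad without choice}\label{sec:monad}

In this section we work in $\mathrm{ZF}+\mathrm{DC}$. We recall the codensity presentation of $\E$, and then describe two obstructions to commutativity that our model has to avoid.

\subsection{The codensity presentation}

\begin{definition}[Total measure]
A \emph{total measure} on a set $X$ is a finitely additive function $p\colon\Pow X\to[0,1]$ with $p(X)=1$. It is \emph{discrete} if $\sum_x p(\{x\})=1$, and \emph{diffuse} if it vanishes on singletons.
\end{definition}

If $p$ is not discrete, then subtracting $A\mapsto\sum_{x\in A}p(\{x\})$ and normalising gives a diffuse total measure. Bounded functions are integrated against total measures by uniform approximation with simple functions. The set $\E X$ of total measures on $X$ defines an affine monad, with
\[
\E f(p)=f_*p,\qquad \eta_X(x)(A)=\mathbf{1}_A(x),\qquad \mu_X(\mathbb{P})(A)=\int_{\E X}p(A)\dd\mathbb{P}(p).
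\]
Let $K\colon\mathbf{FinStoch}\to\Set$ send a finite set to its simplex of distributions. The following is the version for sets of a result in \cite{vanbelle}. We include the proof to show that it uses no choice.

\begin{proposition}\label{prop:codensity}
$\E$ is the pointwise codensity monad of $K$, with cone legs $\ev_h(p)=\int h\dd p$ for $h\colon X\to KF$.
\end{proposition}
\begin{proof}
A point of the limit over $(X\downarrow K)$ is a family $\tau_h\in KF$, indexed by maps $h\colon X\to KF$ and compatible with stochastic maps. Each $p\in\E X$ gives such a family, and is determined by it. Conversely, given $\tau$, identify $K2$ with $[0,1]$ to obtain a map $\tau\colon[0,1]^X\to[0,1]$. Compatibility with a map $1\to2$ gives $\tau_1=1$. If $h+k\le1$, then compatibility with maps $3\to2$, applied to $(h,k,1-h-k)$, gives $\tau_{h+k}=\tau_h+\tau_k$. Hence this map is monotone and rationally homogeneous, so it is integration against $p(A)=\tau_{\mathbf{1}_A}$. Compatibility with maps $F\to2$ now gives $\tau_h=\ev_h(p)$ for every $h$. Finally, $\ev_h\eta_X=h$ and $\ev_h\mu_X=\ev_{\ev_h}$, and these equations characterise the codensity monad structure.
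\end{proof}

\subsection{Obstructions to commutativity}

The monad $\E$ is commutative exactly when
\begin{equation}\label{eq:fubini}
\int_X q(A_x)\dd p(x)=\int_Y p(A^y)\dd q(y)
\end{equation}
for all $p\in\E X$, $q\in\E Y$ and $A\subseteq X\times Y$. We then write $(p\otimes q)(A)$ for the common value. By uniform approximation, \eqref{eq:fubini} extends from sets to bounded functions. The first obstruction is Sierpi\'nski's classical argument with a well-ordering.

\begin{proposition}\label{prop:sierpinski}
If $\E$ is commutative, then every total measure on an ordinal is discrete.
\end{proposition}
\begin{proof}
Otherwise, let $\theta$ be the least ordinal with a diffuse total measure $p$. By minimality, every proper initial segment of $\theta$ is null. For $q=p$ and $A=\{(\alpha,\beta):\alpha<\beta<\theta\}$, the two sides of \eqref{eq:fubini} are $1$ and $0$.
\end{proof}

In ZFC there is a non-principal ultrafilter on $\omega$, so $\E$ is not commutative. The same proof shows in ZFC that $\E_c$ is commutative only if $\E_c=\mathcal{D}_c$. The second obstruction shows that it is not enough to make all sets of reals well behaved.

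\begin{example}\label{ex:solovay}\textbf{Measure and category.}
Suppose every subset of $2^\omega$ is Lebesgue measurable and has the Baire property, as in \cite{solovay} or under the axiom of determinacy. Let $q$ be Lebesgue measure on $2^\omega$, and let $Q$ be the quotient of $2^\omega$ by eventual equality. By the topological zero-one law, each subset of $Q$ has meagre or comeagre preimage. Assigning these the values $0$ and $1$ defines a countably additive $p\in\E Q$. Let $C$ be the set of sequences in which the ones have density $1/2$, and let $A=\{([x],y):x+y\in C\}$, with addition modulo $2$. Since $C$ is conull and meagre, the two sides of \eqref{eq:fubini} are $1$ and $0$.
\end{example}

\section{A model in which all measures are additive}\label{sec:model}

In this section we construct $N$, and prove that its total measures are additive over well-ordered unions.

\subsection{Construction of the model}

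We force over a ground model $L$ of $\mathrm{ZFC}+(V=L)$. Fix a limit cardinal $\kappa$ of uncountable cofinality, for instance $\aleph_{\omega_1}$. Let $c\in\omega^\kappa$ be generic over $L$ for the finite partial functions from $\kappa$ to $\omega$, and put $W=L[c]$. Let $G\in2^\kappa$ be random over $W$, and put $M=W[G]$. Unless stated otherwise, we argue in $M$, which satisfies ZFC.

The two-step forcing satisfies the countable chain condition. It therefore preserves cardinals and cofinalities, and has the following \emph{covering property}. If $\lambda$ is infinite, and $F\in M$ is a function with domain in $L$ whose values are subsets of $L$ of size at most $\lambda$, then there is $F'\in L$ with $F(i)\subseteq F'(i)$ and $|F'(i)|\le\lambda$ for all $i$.

Call a set \emph{small} if it belongs to $L$ and has size less than $\kappa$. In Sections~\ref{sec:model}--\ref{sec:giry}, the letters $I,J$ denote small sets, and $S,T,U,V$ denote small subsets of $\kappa$. Let $\Gamma$ be the group of sequences $(\sigma_\xi)_{\xi<\kappa}\in L$ of permutations of $\omega$, acting coordinatewise on $\omega^\kappa$, and let $D=\Gamma c$ be the orbit of $c$. Note that $D\in W$, and that $W=L[c']$ for every $c'\in D$.

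\begin{definition}[The model $N$]
A \emph{parameter} is a set of ordinals in $M$ of size less than $\kappa$. A set is \emph{definable from $a$} if it is definable in $M$ from $a$, $D$ and finitely many ordinals. The class $N$ consists of those $x\in M$ such that every member of the transitive closure of $\{x\}$ is definable from some parameter.
\end{definition}

Members of $L$ are ordinal definable, so they may be used freely in definitions. Functions from a small set to $\omega$, such as $c\rs S$ and $G\rs S$, are coded by parameters.

\begin{lemma}\label{lem:model}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $N$ is a transitive model of $\mathrm{ZF}+\mathrm{DC}$. It contains $L$, and every countable sequence of its elements that lies in $M$.
\item A subset of $N$ that is definable from finitely many parameters and elements of $N$ belongs to $N$.
\item If $\lambda<\kappa$ is an infinite cardinal, then a parameter of size at most $\lambda$ is definable from $c\rs S$ and $G\rs S$, for some $S$ with $|S|\le\lambda$.
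\end{enumerate}
\end{lemma}
\begin{proof}
Since $\kappa$ has uncountable cofinality, a countable sequence of parameters and ordinals is coded by one parameter. This gives (ii). The class $N$ is transitive and closed under the G\"odel operations, and each of its rank-initial segments belongs to it by (ii). Hence it is an inner model of ZF~\cite[Theorem 13.9]{jech}. Given a countable sequence in $M$ of elements of $N$, choose a parameter and an ordinal code for a definition of each term. Coding these choices by one parameter shows that the sequence is in $N$. Thus $N$ inherits DC from $M$.

For (iii), cover the parameter $a$ by a set $Z\in L$ of size at most $\lambda$. By Proposition~\ref{prop:random}(iii), $a=\{z\in Z:G\in C_z\}$ for a family of Baire sets coded in $W$. This family is coded by a set of at most $\lambda$ ordinals in $W$, which by the chain condition has a name mentioning at most $\lambda$ coordinates of $c$. Take $S$ to cover these coordinates and those used by the sets $C_z$.
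\end{proof}

In particular, $N$ contains $2^I$ as computed in $M$, all its Baire sets and Baire probability measures, and all Baire maps $2^J\to2^I$, since these are all coded by parameters. For $X\in N$, the family $\Pow X\cap N$ is a $\sigma$-algebra in $M$, and its measurable real functions are exactly the functions $X\to\mathbb{R}$ in $N$. We can therefore apply ordinary measure theory in $M$ to the countably additive total measures of $N$.

\subsection{Additivity}

\begin{lemma}\label{lem:omega}
In $N$, there is no diffuse total measure on $\omega$.
\end{lemma}
\begin{proof}
Suppose $p$ is one, and fix a definition of $p$ from $c\rs S$ and $G\rs S$. We first integrate out $G$. In $W$, let $b\in\mathfrak{B}_\kappa$ be the Boolean value of the statement that this definition specifies a diffuse total measure $\dot p$ on $\omega$. Then $b\ne0$. For $A\in\Pow\omega\cap W$, the real $\dot p(A)$ is represented on $b$ by a measurable function $h_A$, and $A\mapsto h_A$ is finitely additive up to null sets. Hence
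\[
q(A)=\frac1{\ell_\kappa(b)}\int_b h_A\dd\ell_\kappa
\]
is a diffuse total measure on $\omega$ in $W$. It is definable in $W$ from $D$, $c\rs S$ and ordinals.

Fix an injection $t\colon\omega\to\kappa\setminus S$ in $L$. For each infinite, coinfinite $B\subseteq\omega$ in $L$, let $x_B=\{n:c(t(n))\in B\}$. We claim that $q(x_B)$ does not depend on $B$. Let $B'$ be another such set, and let $r<q(x_B)$ be rational. Some finite $s\subseteq c$ forces this inequality, with $q$ given by its definition. Choose a permutation $\sigma\in L$ of $\omega$ with $\sigma^{-1}[B]=B'$, and obtain $c'$ from $c$ by applying $\sigma$ at every coordinate in $\ran t\setminus\operatorname{dom}s$. Then $c'$ is generic and extends $s$. It generates $W$, has orbit $D$, and agrees with $c$ on $S$, so it defines the same measure $q$. Hence $q(\{n:c'(t(n))\in B\})>r$. This set differs finitely from $x_{B'}$, so $q(x_{B'})>r$, and the claim follows by symmetry.

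Partitioning $\omega$ into two infinite sets shows that the common value is $1/2$, while partitioning it into three shows that it is $1/3$.
\end{proof}

\begin{proposition}\label{prop:additive}
In $N$, every total measure $p$ satisfies $p(\bigcup_{\xi<\theta}A_\xi)=\sum_{\xi<\theta}p(A_\xi)$ for every disjoint family indexed by an ordinal. In particular, a well-ordered union of null sets is null, and every well-ordered family has a countable subfamily whose union has the same measure.
\end{proposition}
\begin{proof}
By pushing forward to the index set, it suffices to show that total measures on ordinals are discrete. Lemma~\ref{lem:omega} gives this for $\omega$, so all total measures in $N$ are countably additive.

Suppose that $p\in N$ is a diffuse total measure on $\theta$. Take a name $\dot p$ and a condition $s$ of the two-step forcing which forces $\dot p$ to be a countably additive probability measure, vanishing on singletons, on a $\sigma$-algebra containing $\Pow\theta\cap L$. In $L$, let
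\[
\mathcal{I}=\{A\subseteq\theta: s\Vdash\dot p(A)=0\}.
\]
This is a proper $\sigma$-ideal containing the singletons. Given disjoint sets $(A_\alpha)_{\alpha<\omega_1}$ in $L$, the condition $s$ forces that only countably many have positive measure. By the chain condition, all but countably many then belong to $\mathcal{I}$. Thus $\mathcal{I}$ is $\sigma$-saturated. By theorems of Ulam and Tarski, such an ideal together with the continuum hypothesis implies that there is a measurable cardinal~\cite[Chapter 10]{jech}. This is impossible in $L$, by Scott's theorem~\cite[Theorem 17.1]{jech}.
\end{proof}

The family must belong to $N$ for this proposition to apply. We will verify this using Lemma~\ref{lem:model}(ii). Any index set in $L$ is well-orderable in $N$.

\section{Coin-tossing measures on power sets}\label{sec:coin}

In this section we extend each $\ell_I$ to a total measure in $N$. A set will have measure one if it contains all sequences read from sufficiently fresh coordinates of $G$. Since $G$ is not a parameter, we must show that this notion does not depend on the choice of $G$.

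\subsection{Sources and fresh sequences}

\begin{definition}[Source]
A \emph{source} is an $H\in2^\kappa$ that is random over $W$ and satisfies $W[H]=M$. We say that $S$ \emph{supports $x$ relative to $H$} if $x$ is definable from $H\rs S$ and an element of $W$. When no source is mentioned, we mean $H=G$.
\end{definition}

The set of sources is definable from $D$. It is closed under changing finitely many values, and under precomposition with permutations of $\kappa$ in $L$. By covering and Proposition~\ref{prop:random}(iii), each parameter lies in $W[H\rs S]$ for some $S$. Hence every element of $N$ has a small support relative to every source.

\begin{lemma}\label{lem:zeroone}
Let $w\in W$, and let $\varphi(w,H)$ be a property of sources whose truth in $M$ is unaffected by changing finitely many values of $H$ outside $S$. Then there is a Baire set $C\subseteq2^S$ coded in $W$ such that, for every source $H$, $\varphi(w,H)$ holds iff $H\rs S\in C$.
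\end{lemma}
\begin{proof}
Let $\varphi'(w,H)$ say that $\varphi$ holds for all finite modifications of $H$ outside $S$. In $M$ this is equivalent to $\varphi(w,H)$. Its Boolean value in $\mathfrak{B}_\kappa$ is fixed by flipping any coordinate outside $S$, so by the zero-one law it depends only on the coordinates in $S$. Now apply Proposition~\ref{prop:random}(i), using $W[H]=M$.
\end{proof}

\begin{lemma}\label{lem:splice}
Let $H$ and $H'$ be sources.
\begin{enumerate}[label=(\roman*)]
\item If $y\in2^T$ is random over $W$ and $W[y]=W[H\rs T]$, then $y\cup H\rs(\kappa\setminus T)$ is a source.
\item Every $S$ is contained in some $T$ with $W[H\rs T]=W[H'\rs T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), Proposition~\ref{prop:random}(ii) shows that $H\rs(\kappa\setminus T)$ is random over $W[y]$, and then that the union is random over $W$. It generates $W[H]$.

For (ii), there are families of Baire sets coded in $W$ such that $H'(\xi)=1$ iff $H\in C_\xi$, and $H(\xi)=1$ iff $H'\in C'_\xi$. By covering, some function in $L$ assigns to each $\xi$ a countable subset of $\kappa$ containing the coordinates used by $C_\xi$ and $C'_\xi$. Let $T$ be the closure of $S$ under this function.
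\end{proof}

\begin{definition}[Fresh sequences]
For a source $H$, let
\[
R^H_I(S)=\{H'\circ t: H'\text{ is a source},\ H'\rs S=H\rs S,\ t\colon I\to\kappa\setminus S\text{ is an injection in }L\}.
\]
We write $R_I(S)$ for $R^G_I(S)$.
\end{definition}

This subset of $2^I$ is definable from $H\rs S$, so it belongs to $N$. It decreases as $S$ increases, and its elements are random over $W[H\rs S]$. Lemma~\ref{lem:splice}(i) gives
\begin{equation}\label{eq:same}
W[H\rs S]=W[H'\rs S]\quad\Longrightarrow\quad R^H_I(S)=R^{H'}_I(S).
\end{equation}
Let $\mathcal{F}_I$ be the filter on $2^I$ generated by the sets $R^H_I(S)$ as $S$ varies. By \eqref{eq:same} and Lemma~\ref{lem:splice}(ii), it does not depend on $H$, so it is definable from $I$ alone.

\begin{lemma}\label{lem:represent}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A Baire set $C\subseteq2^I$ is null iff its complement belongs to $\mathcal{F}_I$.
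\item If $S$ supports $A\subseteq2^I$, then there is a Baire set $C$ coded in $W[G\rs S]$ with $A\cap R_I(S)=C\cap R_I(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), consider any $S$ large enough that $C$ is coded in $W[G\rs S]$. If $C$ is null, it misses $R_I(S)$. If it is not null, take an injection $t\colon\omega\times I\to\kappa\setminus S$ in $L$. Almost every element of $(2^I)^\omega$ has a term in $C$, and $G\circ t$ is random over $W[G\rs S]$. Hence $C$ meets $R_I(S)$.

For (ii), write $A=\{x:\varphi(w,G\rs S,x)\}$ with $w\in W$, and fix an injection $t_0\colon I\to\kappa\setminus S$ in $L$. Lemma~\ref{lem:zeroone}, applied to $S\cup\ran t_0$, gives a Baire set $C'\subseteq2^S\times2^I$ coded in $W$ such that
\[
\varphi(w,H\rs S,H\circ t_0)\iff(H\rs S,H\circ t_0)\in C'
\]
for every source $H$. Any injection $t\colon I\to\kappa\setminus S$ in $L$ has the form $\pi\circ t_0$, for a permutation $\pi\in L$ of $\kappa$ fixing $S$ pointwise. Thus each element of $R_I(S)$ equals $H\circ t_0$ for some source $H$ with $H\rs S=G\rs S$. We take $C$ to be the section of $C'$ at $G\rs S$.
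\end{proof}

\subsection{The total coin-tossing measures}

By Lemma~\ref{lem:represent}, each $A\subseteq2^I$ in $N$ agrees on a member of $\mathcal{F}_I$ with a Baire set $C$, which is unique up to a null set. Define $m_I(A)=\ell_I(C)$. This function is finitely additive and definable from $I$, so it is a total measure in $N$.

\begin{proposition}\label{prop:coin}
The measures $m_I$ have the following properties, for sets $A\in N$.
\begin{enumerate}[label=(\roman*)]
\item $m_I$ extends $\ell_I$, and each $A\subseteq2^I$ differs from a Baire set by an $m_I$-null set.
\item If $m_I(A)=0$ and $S$ supports $A$, then $A\cap R_I(S)=\emptyset$.
\item If $A\subseteq2^I\times2^J$, then
\[
\int m_J(A_x)\dd m_I(x)=m_{I\sqcup J}(A)=\int m_I(A^y)\dd m_J(y).
\]
\item If a Baire map $\psi\colon2^I\to2^I$ induces a measure-preserving automorphism of $\mathfrak{B}_I$, then $\psi_*m_I=m_I$.
\end{enumerate}
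\end{proposition}
\begin{proof}
Part (i) holds by definition. For (ii), the set $C$ of Lemma~\ref{lem:represent}(ii) is null and coded in $W[G\rs S]$, so it misses $R_I(S)$.

For (iii), let $A$ agree with the Baire set $C$ on $R_{I\sqcup J}(S)$. Take $x=H\circ t\in R_I(S)$, with $H$ and $t$ as in the definition. For every $y\in R^H_J(S\cup\ran t)$ we have $(x,y)\in R_{I\sqcup J}(S)$. Hence $A_x$ and $C_x$ agree on a member of $\mathcal{F}_J$, and $m_J(A_x)=\ell_J(C_x)$. Since $m_I(R_I(S))=1$, the first integral is $\int\ell_J(C_x)\dd\ell_I=\ell_{I\sqcup J}(C)$. The second integral is treated symmetrically.

For (iv), choose a Baire map $\psi'$ inducing the inverse automorphism, and consider any $S$ such that both maps are coded in $W[G\rs S]$. Let $x=H\circ t\in R_I(S)$ and $T=S\cup\ran t$. Since $x$ is random over $W[G\rs S]$, so is $\psi(x)$. Also $\psi'\psi(x)=x$, because at each coordinate this equation fails only on a null set coded in $W[G\rs S]$. Define $y\in2^T$ by $y\rs S=G\rs S$ and $y\circ t=\psi(x)$. Then $y$ is random over $W$ and $W[y]=W[H\rs T]$, so $\psi(x)\in R_I(S)$ by Lemma~\ref{lem:splice}(i). It follows that preimages under $\psi$ of $m_I$-null sets are $m_I$-null. Since $\psi$ preserves $\ell_I$, the result follows from (i).
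\end{proof}

\section{Sampling and commutativity}\label{sec:sampling}

In this section we show that the measures $m_I$ account for all total measures in $N$. We begin with two lemmas about changing the set of coordinates over which a sequence is fresh. These are combined with additivity in Proposition~\ref{prop:concentrate}, from which the sampling theorem and commutativity follow.

\subsection{Concentration on fresh values}

\begin{lemma}\label{lem:move}
Suppose $S$ supports $z$, and $\pi\in L$ is a permutation of $\kappa$ fixing $S$ pointwise. If a formula $\varphi(z,R_I(U))$ holds in $M$, then so does $\varphi(z,R_I(\pi[U]))$.
\end{lemma}
\begin{proof}
Fix a definition of $z$ from $G\rs S$ and an element of $W$. Consider the following property of a source $H$: the same definition applied to $H\rs S$ specifies a unique $z'$, and $\varphi(z',R^H_I(U))$ holds. By \eqref{eq:same}, the set $R^H_I(U)$ is unaffected by any finite change to $H$. Hence Lemma~\ref{lem:zeroone} applies, and the property depends only on $H\rs S$. It holds for $G$, so it holds for $G\circ\pi$. Finally, $R^{G\circ\pi}_I(U)=R_I(\pi[U])$, as one sees by writing $H'\circ t=(H'\circ\pi^{-1})\circ(\pi\circ t)$.
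\end{proof}

Let $\lambda<\kappa$ be an infinite cardinal, and let $f=(f_n)_{n<\omega}\in N$ be a sequence of maps $2^\lambda\to X$. We define
\[
Z_f(V)=\bigcup_{n<\omega}f_n[R_\lambda(V)].
\]
This is the set of values that the maps take on sequences fresh over $V$. It belongs to $N$, and decreases as $V$ increases. The next lemma shows that only the part of $V$ lying in a support matters.

\begin{lemma}\label{lem:local}
If $S$ supports both $f$ and $x$, and $x\in Z_f(V\cap S)$, then $x\in Z_f(V)$.
\end{lemma}
\begin{proof}
Write $x=f_n(H\circ t)$, where the source $H$ agrees with $G$ on $V\cap S$, and $\ran t$ misses $V\cap S$. By Lemma~\ref{lem:splice}, there is $T\supseteq S\cup\ran t$ such that $H'=H\rs T\cup G\rs(\kappa\setminus T)$ is a source. Choose $V'\subseteq\kappa\setminus T$ of the same size as $V\setminus S$. Then $H'$ agrees with $G$ on $(V\cap S)\cup V'$, the range of $t$ misses this set, and $H'\circ t=H\circ t$. Hence $x\in Z_f((V\cap S)\cup V')$.

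There is a permutation $\pi\in L$ of $\kappa$ that fixes $S$ pointwise and maps $V'$ onto $V\setminus S$. Lemma~\ref{lem:move}, with $z=(f,x)$, gives $x\in Z_f(V)$.
\end{proof}

\begin{proposition}\label{prop:concentrate}
Let $p$ be a total measure on a set $X$ in $N$. There are an infinite cardinal $\lambda<\kappa$ and a sequence $f\in N$ of maps $2^\lambda\to X$ such that $p(Z_f(V))=1$ for every $V$.
\end{proposition}
\begin{proof}
Fix $x_0\in X$, and choose $S_0$ such that $X$, $p$ and $x_0$ are definable from $c\rs S_0$ and $G\rs S_0$.

First, we bound the size of supports. For each infinite cardinal $\lambda<\kappa$, let $X_\lambda$ be the set of elements of $X$ definable from a parameter of size at most $\lambda$. This increasing family covers $X$, and is definable from $X$, so it lies in $N$. By Proposition~\ref{prop:additive} and the uncountable cofinality of $\kappa$, there is $\lambda\ge|S_0|$ with $p(X_\lambda)=1$. Since $\kappa$ is a limit cardinal, we can fix a small set $U\supseteq S_0$ of size $\lambda^+$.

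Next, we find $f$ with $p(Z_f(U))=1$ that has a support of size at most $\lambda$ inside $U$. For $T\supseteq S_0$ with $|T|\le\lambda$, let $\Phi_T$ be the set of functions $2^\lambda\to X$ definable from $c\rs T$ and $G\rs(T\cap U)$, and let
\[
Y_T=\bigcup_{g\in\Phi_T}g[R_\lambda(U)].
\]
If $c'\in D$, then $c'\rs T$ and $c\rs T$ are obtained from each other using an element of $L$. So $\Phi_T$ is unchanged if we replace $c$ by any element of $D$. The whole family $(Y_T)_T$ is therefore definable from $X$ and $G\rs U$, and lies in $N$. Its index set is in $L$, and $Y_T$ increases with $T$.

This family covers $X_\lambda$. Indeed, by Lemma~\ref{lem:model}(iii), any $x\in X_\lambda$ is definable from $c\rs T$ and $G\rs T$ for some such $T$. Choose an injection $t\colon\lambda\to\kappa\setminus U$ in $L$ whose range contains $T\setminus U$. Then $x$ is definable from $c\rs T$, $G\rs(T\cap U)$ and $G\circ t$. Replace $G\circ t$ in this definition by a variable in $2^\lambda$, and use the value $x_0$ whenever the definition fails to specify an element of $X$. This gives $g\in\Phi_T$ with $x=g(G\circ t)\in Y_T$.

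By Proposition~\ref{prop:additive}, countably many of the sets $Y_T$ have conull union. By covering, there is then a single $T$ of size at most $\lambda$ with $p(Y_T)=1$. Put $S=T\cap U$. The set $\Phi_T$ has a well-ordering definable from $c\rs T$ and $G\rs S$. Applying Proposition~\ref{prop:additive} again, there are countably many $g\in\Phi_T$ for which the sets $g[R_\lambda(U)]$ have conull union. Cover their positions in the well-ordering by a countable set in $L$, and enumerate that set in $L$. We obtain a sequence $f\in N$, definable from $c\rs T$ and $G\rs S$, with
\begin{equation}\label{eq:U}
p(Z_f(U))=1.
\end{equation}
As $c\rs T\in W$ and $S_0\subseteq S$, the set $S$ supports both $f$ and $p$.

Now suppose $|V|\le\lambda$. Since $S\subseteq U$ and $|U\setminus S|=\lambda^+$, there is a permutation $\pi\in L$ fixing $S$ pointwise with $V\subseteq\pi[U]$. Lemma~\ref{lem:move}, applied to \eqref{eq:U} with $z=(f,p)$, gives $p(Z_f(\pi[U]))=1$. Hence $p(Z_f(V))=1$.

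Finally, let $V$ be arbitrary, and let $V'$ range over the subsets of $V$ in $L$ of size at most $\lambda$. The family $(Z_f(V'))_{V'}$ is definable from $f$ and $G\rs V$, so it lies in $N$. By the previous paragraph and Proposition~\ref{prop:additive}, the set $X_\lambda\cap\bigcap_{V'}Z_f(V')$ is conull. Any $x$ in this set has a support $S'\supseteq S$ of size at most $\lambda$, and belongs to $Z_f(V\cap S')$. By Lemma~\ref{lem:local} it belongs to $Z_f(V)$. Thus $p(Z_f(V))=1$.
\end{proof}

\subsection{The sampling theorem}

\begin{theorem}\label{thm:sampling}
In $N$, for every set $X$ and every $p\in\E X$, there are a small set $I$ and a function $s\colon2^I\to X$ with $p=s_*m_I$.
\end{theorem}
\begin{proof}
Take $f$ from Proposition~\ref{prop:concentrate}, and let $q=\sum_n2^{-n-1}(f_n)_*m_\lambda$. Suppose $q(A)=0$, and let $V$ support $A$ and $f$. Each $f_n^{-1}(A)$ is null and supported by $V$, so it misses $R_\lambda(V)$ by Proposition~\ref{prop:coin}(ii). Hence $A$ misses $Z_f(V)$, and $p(A)=0$. By the Radon--Nikodym theorem, $p$ has a density $\rho\colon X\to[0,\infty)$ with respect to $q$, and $\rho\in N$.

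We remove the density by rejection sampling. For $k<\omega$, let $\rho_k=\min(1,\max(0,\rho-k))$ and $a_k=\int\rho_k\dd q$, so that $\sum_k\rho_k=\rho$ and $\sum_ka_k=1$. Using $\omega$ coins to select $n$, Proposition~\ref{prop:coin}(iii) shows that $q$ is a pushforward of $m_{\omega\sqcup\lambda}$. From disjoint blocks of coordinates of a set $I$ of size $\lambda$, we can therefore read off an integer $k$ with distribution $(a_k)$, points $x_j\in X$ with law $q$, and uniform reals $u_j\in[0,1]$, for $j<\omega$. Let $s$ return $x_j$ for the least $j$ with $u_j<\rho_k(x_j)$, and a fixed point of $X$ if there is no such $j$.

By finitely many applications of Proposition~\ref{prop:coin}(iii), the probability of selecting $k$, stopping at $j$, and returning a point of $A$ is
\[
a_k(1-a_k)^j\int_A\rho_k\dd q.
\]
The sum over $j$ and $k$ is $\int_A\rho\dd q=p(A)$. Taking $A=X$ shows that the procedure stops almost surely, so $s_*m_I=p$.
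\end{proof}

\begin{theorem}\label{thm:comm}
In $N$, the expectation monad is commutative, and $\E=\E_c$.
\end{theorem}
\begin{proof}
Write $p=s_*m_I$ and $q=s'_*m_J$. Equation~\eqref{eq:fubini} for $A$ is Proposition~\ref{prop:coin}(iii) for $(s\times s')^{-1}(A)$. Countable additivity was shown in Proposition~\ref{prop:additive}.
\end{proof}

Recall that a Markov category is \emph{positive} if, whenever a composite of $f\colon X\to Y$ and $g\colon Y\to Z$ is deterministic, the outputs in $Y$ and $Z$ are independent given the input~\cite[Section 11]{fritz}.

\begin{corollary}\label{cor:markov}
In $N$, the Kleisli category $\Set_\E$ is a positive Markov category, whose subcategory of deterministic morphisms is $\Set$.
\end{corollary}
\begin{proof}
It is a Markov category since $\E$ is affine and commutative~\cite[Section 3]{fritz}. If $p\otimes p$ is concentrated on the diagonal, then $\int p(\{x\})\dd p(x)=1$, so $p$ is a Dirac measure. Hence the deterministic morphisms are the functions. If the composite of $f$ and $g$ sends $x$ to $\eta(z)$, then $g(y)=\eta(z)$ for $f(x)$-almost every $y$. The joint law of the two outputs is then $f(x)\otimes\eta(z)$.
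\end{proof}

\section{Kleisli laws and probability polymeasures}\label{sec:giry}

In this section we compare $\E$ with measure-theoretic probability. We first show that passing to power sets introduces no new measures on standard Borel spaces, and then extend polymeasures and construct disintegrations. We finish with three limitations shared by every model of this kind.

\subsection{Unique extension of measures}

\begin{theorem}\label{thm:unique}
In $N$, for every small set $I$, each Baire probability measure on $2^I$ has exactly one extension to a total measure.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:maharam}(i), the given measure is $g_*\ell_J$ for a Baire map $g$, and then $g_*m_J$ extends it. For uniqueness, we show that for any $p\in\E(2^I)$, each $A\subseteq2^I$ in $N$ differs from a Baire set by a $p$-null set. Applying this to the average of two extensions shows that they are equal.

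By Theorem~\ref{thm:sampling}, $p=s_*m_{J_0}$ for some $s$. By Proposition~\ref{prop:coin}(i), we can choose in $M$ a Baire map $g$ each of whose coordinates agrees almost everywhere with that of $s$. Then $g\in N$, and $g=s$ almost everywhere by Proposition~\ref{prop:additive}. Add a set $J_1$ of unused coordinates, small and uncountable with $|J_1|\ge|J_0|$, so that $p=g_*m_J$ for $J=J_0\sqcup J_1$. Let $\mathfrak{C}\subseteq\mathfrak{B}_J$ be the closed subalgebra of classes $[g^{-1}(B)]$ with $B$ a Baire set. Choose a Baire set $C$ that differs from $g^{-1}(A)$ by an $m_J$-null set.

Consider a measure-preserving automorphism of $\mathfrak{B}_J$ that fixes $\mathfrak{C}$ pointwise, and let $\psi$ be a Baire map inducing it. Each coordinate of $g\psi$ agrees almost everywhere with that of $g$, so $g\psi=g$ holds $m_J$-almost everywhere, again by Proposition~\ref{prop:additive}. Using Proposition~\ref{prop:coin}(iv), we have
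\[
\psi^{-1}(C)=\psi^{-1}g^{-1}(A)=g^{-1}(A)=C
\]
up to $m_J$-null sets. So every such automorphism fixes $[C]$, and $[C]\in\mathfrak{C}$ by Corollary~\ref{cor:fixed}. If $[C]=[g^{-1}(B)]$, then $p(A\mathbin{\triangle}B)=0$.
\end{proof}

Write $|{-}|\colon\mathbf{BorelMeas}\to\Set$ for the forgetful functor. A Kleisli law for this functor is a natural map $e_X\colon|\G X|\to\E|X|$ satisfying $e_X\eta^\G_X=\eta^\E_{|X|}$ and $e_X\mu^\G_X=\mu^\E_{|X|}\,\E(e_X)\,e_{\G X}$; see \cite[Definition 4.2]{shirazi}.

\begin{corollary}\label{cor:giry}
In $N$, each probability measure on a standard Borel space $X$ has exactly one total extension. The extension maps $e_X\colon|\G X|\to\E|X|$ form an invertible Kleisli law, which preserves product measures.
\end{corollary}
\begin{proof}
Identify $X$ with a Borel subset of $2^\omega$, and apply Theorem~\ref{thm:unique} to the measures concentrated on it. Restriction to Borel sets is inverse to $e_X$, since total measures are countably additive. Naturality, the two Kleisli law equations, and the equation $e(p\otimes q)=e(p)\otimes e(q)$ each compare two total measures on a standard Borel space. In each case the two sides agree on Borel sets, so they are equal.
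\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
If $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZF}+\mathrm{DC}$ together with the following statements about the codensity monad $\E$ of $K\colon\mathbf{FinStoch}\to\Set$.
\begin{enumerate}
\item For every set $X$, each element of $\E X$ is countably additive, and is a pushforward of the unique total extension of coin-tossing measure on $2^\lambda$, for some well-ordered cardinal $\lambda$.
\item $\E$ is commutative.
\item $\E$ agrees with the Giry monad on standard Borel spaces, by an invertible Kleisli law that preserves product measures.
\end{enumerate}
\end{theorem}
\begin{proof}
If ZF is consistent then so is $\mathrm{ZFC}+(V=L)$, and $N$ is an inner model of a set-forcing extension of a model of this theory. Apply Lemma~\ref{lem:model}, Theorems~\ref{thm:sampling}, \ref{thm:comm} and \ref{thm:unique}, and Corollary~\ref{cor:giry}.
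\end{proof}

\begin{remark}
The theorem can also be read within ZFC. By reflection, the construction can be carried out over a countable transitive model of a sufficiently large finite fragment of $\mathrm{ZFC}+(V=L)$. The sets and functions of the resulting model form a well-pointed elementary topos with a natural numbers object, in which DC and statements (1)--(3) hold internally.
\end{remark}

\subsection{Polymeasures and disintegrations}

A \emph{total $k$-polymeasure} on sets $X_1,\dots,X_k$ is a function $\gamma\colon\prod_i\Pow X_i\to[0,1]$ that is finitely additive in each variable and has $\gamma(X_1,\dots,X_k)=1$. For general measurable spaces, there are probability bimeasures with no extension to a measure~\cite[Example 5.12]{shirazi}. This does not happen for sets in $N$.

\begin{proposition}\label{prop:poly}
In $N$, for every total $k$-polymeasure $\gamma$ there is $p\in\E(\prod_iX_i)$ such that $p(\prod_iA_i)=\gamma(A_1,\dots,A_k)$ for all $A_i\subseteq X_i$.
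\end{proposition}
\begin{proof}
Write the marginals of $\gamma$ as $p_i=(s_i)_*m_{I_i}$. For $h_i\colon X_i\to[0,1]$, define $\int(h_1,\dots,h_k)\dd\gamma$ by multilinearity and uniform approximation. By positivity of $\gamma$, replacing $h_i$ by $h_i'$ changes this number by at most $\int|h_i-h_i'|\dd p_i$. For $B\subseteq2^{I_i}$, let $\rho_i^B\colon X_i\to[0,1]$ be a density of $A\mapsto m_{I_i}(B\cap s_i^{-1}(A))$ with respect to $p_i$. Then
\[
\gamma'(B_1,\dots,B_k)=\int(\rho_1^{B_1},\dots,\rho_k^{B_k})\dd\gamma
\]
does not depend on the choice of densities. It is a total polymeasure with marginals $m_{I_i}$, and $\gamma'(s_1^{-1}(A_1),\dots,s_k^{-1}(A_k))=\gamma(A_1,\dots,A_k)$.

By Kolmogorov's extension theorem in $M$, the values of $\gamma'$ on clopen sets determine a Baire probability measure on $\prod_i2^{I_i}$. Let $q$ be its total extension. The marginals of $q$ are the measures $m_{I_i}$, by uniqueness in Theorem~\ref{thm:unique}. Hence $q(\prod_iB_i)$ and $\gamma'(B_1,\dots,B_k)$ both change by at most $m_{I_i}(B_i\mathbin{\triangle}B_i')$ when $B_i$ is replaced by $B_i'$. By Proposition~\ref{prop:coin}(i), every $B_i$ can be approximated in measure by clopen sets, so the two expressions always agree. Take $p=(\prod_is_i)_*q$.
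\end{proof}

A \emph{disintegration} of $p\in\E Y$ along $h\colon Y\to X$ is a function $d\colon X\to\E Y$ such that, for every $A\subseteq X\times Y$,
\[
p(\{y:(h(y),y)\in A\})=\int_X d(x)(A_x)\dd(h_*p)(x).
\]

\begin{proposition}\label{prop:disint}
In $N$, every total measure on an arbitrary set $Y$ has a disintegration along every function from $Y$ to a standard Borel space.
\end{proposition}
\begin{proof}
We may assume that the function is $h\colon Y\to2^\omega$. Write $p=s_*m_I$. Then $hs$ agrees almost everywhere with a Baire map $g$, which depends on a countable set of coordinates. Take an ordinary disintegration of coin-tossing measure on these coordinates along $g$, and multiply by coin-tossing measure on the others. This gives Baire probability measures on $2^I$ indexed by $x\in2^\omega$. Let $q_x$ be their unique total extensions. The total measures $A\mapsto\int q_x(A_x)\dd(g_*m_I)(x)$ and $(g,\mathrm{id})_*m_I$ on $2^\omega\times2^I$ agree on Baire rectangles, hence on Baire sets, and so coincide by Theorem~\ref{thm:unique}. Thus $d(x)=s_*q_x$ is a disintegration.
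\end{proof}

\subsection{Limitations in every model}

The sufficient condition for commutativity in \cite[Section 5]{shirazi} is that the codensity monad be \emph{exactly pointwise monoidal}. For $\E$, this requires the integrals of product functions $h(x)k(y)$ to exhibit $\E(X\times Y)$ as a limit. In particular, it requires a total measure on $X\times Y$ to be determined by its values on rectangles. We now show that this is incompatible with Theorem~\ref{thm:main}. We also show that some restriction on the codomain in Proposition~\ref{prop:disint}, and some bound on $I$ in Theorem~\ref{thm:unique}, are unavoidable.

\begin{proposition}[$\mathrm{ZF}+\mathrm{DC}$]\label{prop:limits}
Suppose $\E$ is commutative, and $\ell_\omega$ has exactly one total extension $m$. Let $v\colon2^\omega\to Q$ be the quotient by eventual equality. Then:
\begin{enumerate}[label=(\roman*)]
\item two distinct total measures on $Q\times2^\omega$ agree on all rectangles, so $\E$ is not exactly pointwise monoidal;
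\item $m$ has no disintegration along $v$;
\item for some ordinal $\theta$, no total measure on $2^{\theta\times\omega}$ makes the coordinates independent fair coins.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:sierpinski}, all total measures are additive over well-ordered unions. By uniqueness, $m$ is invariant under flipping any coordinate. If $A=v^{-1}(B)$ has positive measure, then $m(-\mid A)$ is invariant too. It therefore extends $\ell_\omega$, so it equals $m$, and $m(A)=1$. Thus $u=v_*m$ takes only the values $0$ and $1$. It is diffuse, since the fibres of $v$ are countable.

For (i), the measures $(v,\mathrm{id})_*m$ and $u\otimes m$ agree on rectangles because $u$ is two-valued. They give the set $\{(v(y),y):y\in2^\omega\}$ measure $1$ and $0$ respectively.

For (ii), let $d$ be a disintegration. For each clopen $C$, the function $z\mapsto d(z)(C)$ is $u$-almost everywhere constant, with value $m(C)$. There are countably many clopen sets, so $d(z)$ extends $\ell_\omega$ for almost every $z$, and hence equals $m$. This makes the two measures in (i) equal, which is a contradiction.

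For (iii), use Hartogs' theorem to choose $\theta$ with no injection into $2^\omega$. Then $(2^\omega)^\theta$ is the well-ordered union of the sets $\{x:x_\alpha=x_\beta\}$ for $\alpha<\beta<\theta$. Under a measure as in (iii), all of these would be null.
\end{proof}

\begin{example}\textbf{Ultrafilter monad on $\Set$.}
The two-valued total measures form the ultrafilter monad, which is the codensity monad of the inclusion of finite sets~\cite{leinster}. In $N$ it is commutative, as a submonad of $\E$. It is not the identity monad, because the measure $u$ above is a non-principal ultrafilter on $Q$.
\end{example}

\appendix
\section{Random forcing and measure algebras}\label{app}

This appendix states the standard results of ZFC used above. Here $I$ and $J$ are arbitrary sets.

A Baire subset of $2^I$ is coded by a countable sequence of coordinates together with a Borel code. Its measure, and inclusions between coded sets, are absolute between transitive models of ZFC. If $W$ is such a model and $I\in W$, then $y\in2^I$ is \emph{random over $W$} if it lies in no null Baire set coded in $W$. Equivalently, the Baire sets coded in $W$ that contain $y$ determine a generic filter on the algebra $\mathfrak{B}_I$ of $W$. This algebra satisfies the countable chain condition.

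\begin{proposition}[\cite{kunen}]\label{prop:random}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $w\in W$, and the Baire set $C$ coded in $W$ represents the Boolean value of $\varphi(w,\dot y)$, then for every random $y$ we have $W[y]\models\varphi(w,y)$ iff $y\in C$.
\item If $I=I_0\sqcup I_1$ in $W$, then $y$ is random over $W$ iff $y\rs I_0$ is random over $W$ and $y\rs I_1$ is random over $W[y\rs I_0]$.
\item If $y$ is random over $W$, $Z\in W$, and $a\subseteq Z$ lies in $W[y]$, then there is a family of Baire sets $(C_z)_{z\in Z}$ coded in $W$ with $a=\{z:y\in C_z\}$.
\end{enumerate}
\end{proposition}

We use Kolmogorov's zero-one law in the following form. If $\mathfrak{C}$ is a probability algebra, then an element of the product measure algebra $\mathfrak{C}\mathbin{\widehat\otimes}\mathfrak{B}_J$ that is fixed by flipping each coordinate in $J$ belongs to $\mathfrak{C}$.

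Every measure-preserving homomorphism from the measure algebra of a Baire probability measure on $2^I$ to $\mathfrak{B}_J$ is induced by a Baire map $2^J\to2^I$. To obtain the map, choose Baire representatives for the images of the sets $\{x:x(i)=1\}$. The next result combines this observation with Maharam's theorem and its relative form.

\begin{proposition}[{\cite[\S\S332--333]{fremlin}}]\label{prop:maharam}
Let $J$ be infinite.
\begin{enumerate}[label=(\roman*)]
\item If $|I|\le|J|$, then every Baire probability measure on $2^I$ is $g_*\ell_J$ for some Baire map $g$.
\item Let $\mathfrak{C}$ be a closed subalgebra of a probability algebra $\mathfrak{A}$. Suppose that, for every non-zero $a\in\mathfrak{A}$, the least number of elements that together with $\{a\wedge b:b\in\mathfrak{C}\}$ completely generate the principal ideal below $a$ is $|J|$. Then there is a measure-preserving isomorphism $\mathfrak{A}\cong\mathfrak{C}\mathbin{\widehat\otimes}\mathfrak{B}_J$ that is the identity on $\mathfrak{C}$.
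\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:fixed}
Let $J=J_0\sqcup J_1$, where $J_1$ is uncountable and $|J_0|\le|J_1|$. Let $\mathfrak{C}$ be a closed subalgebra of $\mathfrak{B}_J$ whose elements depend only on $J_0$. If an element of $\mathfrak{B}_J$ is fixed by every measure-preserving automorphism that fixes $\mathfrak{C}$ pointwise, then it belongs to $\mathfrak{C}$.
\end{corollary}
\begin{proof}
Let $a\ne0$. The ideal below $a$ is generated by $|J|$ elements. Given fewer than $|J|=|J_1|$ elements, there is $j\in J_1$ on which neither they nor $a$ depend. Flipping $j$ then fixes everything that they generate with $a$ and $\mathfrak{C}$, but does not fix $a\wedge[x(j)=1]$. Hence Proposition~\ref{prop:maharam}(ii) applies, and $\mathfrak{B}_J\cong\mathfrak{C}\mathbin{\widehat\otimes}\mathfrak{B}_J$ over $\mathfrak{C}$. The flips of the second factor fix $\mathfrak{C}$ pointwise, so the result follows from the zero-one law.
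\end{proof}

\end{document}
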